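\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eu}{\mathrm{e}}
\allowdisplaybreaks

\title{A sharp modulus of continuity for the time constant\\ of first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cox--Kesten theorem says that the time constant of first-passage percolation on $\Z^d$ is a continuous function of the edge-weight distribution, but it gives no rate. This paper determines the rate in every dimension $d\ge2$. For distributions on $[0,1]$ at Wasserstein distance at most $\epsilon$, the largest possible difference between the time constants lies between $\epsilon^{1/d}/(4d)$ and $840\,d\,\epsilon^{1/d}$. Nothing is assumed about the mass at or near zero, so the estimate holds across the percolation threshold. For unbounded weights, with no moment condition, the time constant is shown to be locally $1/d$-H\"older in a metric for weak convergence, away from the point mass at zero. At the price of one logarithm, the bound is uniform over all distributions that share an upper bound on one quantile. The proofs rest on a comparison between the mean and the Laplace transform of a passage time, with universal constants, and on an expansion that bounds the effect of a perturbation along all paths at once. We also obtain explicit near-critical bounds on the time constant and on path lengths, and a concentration bound for estimating the time constant from a sample of weights.
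\end{abstract}

\section{Introduction}
\label{sec:intro}
In first-passage percolation \citep{HW65}, the edges of $\Z^d$ carry i.i.d.\ nonnegative weights with distribution $F$, and the passage time between two vertices is the least weight of a path joining them. At large distances the passage time is described by a deterministic seminorm $\mu_F$, the time constant. No formula for $\mu_F$ is available, and much of the theory concerns the way it depends on $F$. The basic result is that $F\mapsto\mu_F$ is continuous under weak convergence \citep{Cox80,CK81,Kes86}. This result does not say how close two distributions must be for their time constants to agree to a given accuracy.

Quantitative estimates have been proved along particular one-parameter families, away from the critical parameter. \citet{CD22} also formulate an estimate for two general distributions, and point out as a main problem that it does not recover the continuity theorem. We consider the problem of finding a modulus of continuity that does, and of finding its optimal order.

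The main obstacle is the percolation threshold $p_c$. The usual way to compare two environments is to evaluate a geodesic of one in the weights of the other, and the resulting error grows with the number of edges of the geodesic. The linear bound on this number \citep[Proposition 5.8]{Kes86} deteriorates as the mass of $F$ near zero approaches $p_c$, and it is unavailable from $p_c$ on. We bound the error by a small multiple of the \emph{weight} of the path instead. The multiple is inversely proportional to the time constant, so the time constant cancels from the final estimate.

Write $\|\mu_F-\mu_G\|=\sup_{x\ne0}|\mu_F(x)-\mu_G(x)|/|x|_1$, and let $W_1$ be the Wasserstein distance. Our results are the following.
\begin{enumerate}[label=(\arabic*)]
\item For all distributions $F,G$ on $[0,b]$,
\[
\|\mu_F-\mu_G\|\le 840\,d\;b^{1-1/d}\,W_1(F,G)^{1/d}
\]
(Theorem \ref{thm:bounded}). Up to a factor depending only on $d$, this is the best possible bound at every value of $W_1$ (Proposition \ref{prop:sharp}).
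\item For distributions on $[0,\infty)$, the same exponent holds for a truncated Wasserstein distance, with a constant that depends on two quantiles. One quantile suffices if a logarithmic factor is allowed (Theorem \ref{thm:general}). No moments are required, and the Cox--Kesten theorem follows as a corollary.
\item For weights in $[0,1]$, the time constant is $O((p_c-F(\{0\}))^{1/d})$ as the atom at zero increases to $p_c$. We also bound the number of edges of any path in terms of its weight, with an explicit constant (Corollary \ref{cor:critical}).
\item For bounded weights, the time constant of the empirical distribution concentrates around $\mu_F$, uniformly in $F$ and in the direction (Corollary \ref{cor:estimation}).
\end{enumerate}
Table \ref{tab:summary} lists the continuity bounds.

\begin{table}[t]
\caption{Order of the bounds on $\|\mu_F-\mu_G\|$ for distributions at a small distance $\epsilon$. The distances are defined in Section \ref{sec:prelims}. Each class contains critical distributions.}
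\label{tab:summary}
\centering
\begin{tabular}{l|c|c|l}
\toprule
\textbf{Distributions} & \textbf{Distance} & \textbf{Bound} & \textbf{Reference}\\\midrule
Supported in $[0,b]$ & $W_1$ & $\epsilon^{1/d}$ & Theorem \ref{thm:bounded}\\
Near a fixed $F_0\neq\delta_0$ & $W^{(1)}$ & $\epsilon^{1/d}$ & Corollary \ref{cor:local}\\
Mass at most $\alpha(d)$ above $b$ & $W^{(b)}$ & $\epsilon^{1/d}\log(1/\epsilon)$ & Theorem \ref{thm:general}\\
Mean at most $m$ & $W_1$ & $\epsilon^{1/d}\log(1/\epsilon)$ & Corollary \ref{cor:mean}\\\bottomrule
\end{tabular}
\end{table}

\textit{Related work.}
Continuity was proved in the plane by \citet{Cox80} and \citet{CK81}, in all dimensions by \citet{Kes86}, and for possibly infinite weights by \citet{GMPT17}. For the chemical distance in supercritical percolation, \citet{Dem21} obtained a modulus of continuity in the percolation parameter, and \citet{CD22} proved Lipschitz continuity away from $p_c$. The general estimate in the latter paper comes with a sketch of proof and requires, among other things, that the atom at zero stay below $p_c$ by a fixed margin. \citet{CNN24} proved Lipschitz continuity in the mass at infinity when the finite part of the distribution is fixed. For weights equal to $0$ with probability $p$ and to $1$ otherwise, \citet{KT22} proved Lipschitz continuity on compact subintervals of $(0,p_c)$. These results are sharper than ours along the families they treat, but they give no modulus for general pairs of distributions or at the threshold. For $0/1$ weights, the critical region has been studied by \citet{CCD86} in the plane and by \citet{Cha91} in higher dimensions.

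The exponent $1/d$ is familiar from greedy lattice animals \citep{Mar02}. Combining animal bounds with Kesten's bound on geodesic length gives a $1/d$-H\"older estimate for bounded weights, but with a constant that degenerates at the threshold. The lower bound in (1) is known in a more precise asymptotic form: \citet{BGT22} identified the first-order correction to the time constant for $0/1$ weights as $p\to0$. Our contribution is the matching upper bound for all distributions.

Several of our techniques have precedents. Treating the remaining passage time as a monotone function of a growing source set is the device behind the variance bound of \citet{Ald16} for exponential weights. Lemma \ref{lem:bk} is a standard form of the inequality of \citet{BK85}, and we use it in the manner of the tree-graph bounds of \citet{AN84}. Going around clusters of heavy edges is due to \citet{CDu81} and \citet{Kes86}. The passage from H\"older continuity in $W_1$ to concentration of a plug-in estimate follows \citet{PB22}.

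Section \ref{sec:prelims} fixes notation and recalls the results that we use. Section \ref{sec:paths} contains the estimates for paths. Sections \ref{sec:bounded} and \ref{sec:general} give the continuity bounds for bounded and for general weights, and Section \ref{sec:estimation} applies them to estimation. All proofs are collected in Section \ref{sec:proofs}, and Section \ref{sec:conclusions} concludes.

\section{Time constant and Wasserstein distance}
\label{sec:prelims}
Fix $d\ge2$. A \emph{path} is a self-avoiding nearest-neighbour path in $\Z^d$. It is finite unless stated otherwise, it may consist of a single vertex, and we identify it with its set of edges when convenient. For numbers $(t_e)$ indexed by edges and a finite edge set $A$, put $t(A)=\sum_{e\in A}t_e$. Given i.i.d.\ weights $(t_e)$ with distribution $F$ on $[0,\infty)$, let
\[
T(x,y)=\inf\{t(\gamma):\gamma\text{ is a path from $x$ to $y$}\}.
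\]
We write $\mathbf e_1,\dots,\mathbf e_d$ for the coordinate vectors, $\eu$ for Euler's number, $\delta_a$ for the point mass at $a$, and $F\wedge b$ for the distribution of $t_e\wedge b=\min\{t_e,b\}$. The letter $C$ denotes a constant that depends only on $d$ and may change from line to line. Three constants are fixed throughout:
\[
\kappa=840\,d,\qquad K=3^d,\qquad \alpha=\frac{1}{24\,(dK)^2}.
\]

We use the following published results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:limit} For every $F$ on $[0,\infty)$ there is a seminorm $\mu_F$ on $\R^d$, invariant under permutations and sign changes of the coordinates, such that $T(0,nx)/n\to\mu_F(x)$ in probability for each $x\in\Z^d$ \citep{CDu81,Kes86,CT16}. If $F$ has finite mean, then $\mu_F(x)=\inf_{n\ge1}\E T(0,nx)/n$.
\item\label{f:zero} If $F(\{0\})\ge p_c$, the critical probability of bond percolation on $\Z^d$, then $\mu_F=0$ \citep[Theorem 6.1]{Kes86}.
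\item\label{f:boundary} Let $V\subset\Z^d$ be finite, and connected when vertices at $\ell^\infty$-distance one are regarded as adjacent. Let $\partial V$ be the set of vertices at $\ell^\infty$-distance one from $V$ from which some infinite path avoids $V$. Then any two vertices of $\partial V$ are joined by a path inside $\partial V$ (\citealp[Lemma 2.23]{Kes86}; see also \citealp{Tim13}).
\end{enumerate}
Put $\rho_F=\mu_F(\mathbf e_1)$. Symmetry and the triangle inequality give
\begin{equation}
\rho_F|x|_\infty\le\mu_F(x)\le\rho_F|x|_1 .
\label{eq:norms}
\end{equation}
By homogeneity and continuity in $x$, it suffices to prove our inequalities for $x\in\Z^d$.

\begin{definition}
For distributions $F,G$ on $[0,\infty)$ and $b>0$, the Wasserstein distance and its truncation at level $b$ are
\[
W_1(F,G)=\inf\E|t-t'|,\qquad W^{(b)}(F,G)=\inf\E\bigl(|t-t'|\wedge b\bigr),
\]
where the infima are over couplings of $t\sim F$ and $t'\sim G$.
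\end{definition}
Both infima are attained, and $W^{(b)}$ metrizes weak convergence \citep[Chapters 4 and 6]{Vil09}. Also, $W_1(F,G)$ is the $L^1$ distance between the two distribution functions.

\section{Bounds along paths}
\label{sec:paths}
In this section the weights are i.i.d.\ with values in $[0,1]$. Jensen's inequality gives $\E\exp(-T)\ge\exp(-\E T)$. The first lemma is a converse whose constants do not depend on the distribution.

\begin{lemma}[Mean and Laplace transform]
\label{lem:laplace}
For every $x\in\Z^d$,
\[
\E\exp(-T(0,x))\le 2^{\,1-\E T(0,x)/24}.
\]
\end{lemma}
\begin{proof}
See Section \ref{pf:laplace}.
\end{proof}

\begin{lemma}[Disjoint paths]
\label{lem:bk}
Let $x_1,y_1,\dots,x_k,y_k\in\Z^d$. Let $D$ be the infimum of $\sum_i t(\pi_i)$ over pairwise edge-disjoint paths $\pi_i$ from $x_i$ to $y_i$, with $\inf\emptyset=\infty$. For every $\beta>0$,
\[
\E\exp(-\beta D)\le\prod_{i=1}^k\E\exp(-\beta T(x_i,y_i)).
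\]
\end{lemma}
\begin{proof}
See Section \ref{pf:bk}.
\end{proof}

The next result says that a path can collect only a small amount of a rare reward per unit of weight, even if the reward is correlated with the weights. Rewards on single edges suffice for bounded distributions. Rewards on larger sets are used in Section \ref{sec:general}.

\begin{proposition}[Rewards along paths]
\label{prop:reward}
Let $(t_e,r_e)$ be i.i.d.\ pairs, where $t_e\in[0,1]$ has distribution $F$ and $r_e$ is an auxiliary random vector. For each finite nonempty edge set $A$, let $w(A)\ge0$ be a measurable function of $(t_e,r_e)_{e\in A}$. Let $\epsilon>0$ satisfy $\kappa\epsilon^{1/d}\le\rho_F$, and suppose that
\begin{enumerate}[label=(\roman*)]
\item if $|A|\ge2$, then $w(A)=0$ unless $t_e=1$ for all $e\in A$;
\item $\sum_{A\ni e}\E w(A)\le4\epsilon$ for every edge $e$.
\end{enumerate}
Put $\beta=\kappa\epsilon^{1/d}/\rho_F$. Then there is a random variable $Z\ge1$ with $\E Z\le2$ such that
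\[
\sum_{A\in\mathcal A}\log(1+w(A))\le\beta\,t(\gamma)+\log Z
\]
for every path $\gamma$ starting at $0$ and every family $\mathcal A$ of pairwise disjoint finite edge sets, each containing an edge of $\gamma$.
\end{proposition}
\begin{proof}
See Section \ref{pf:reward}.
\end{proof}

\section{Continuity bounds for distributions with bounded support}
\label{sec:bounded}
\begin{theorem}
\label{thm:bounded}
For all distributions $F,G$ on $[0,b]$,
\[
\|\mu_F-\mu_G\|\le\kappa\,b^{1-1/d}\,W_1(F,G)^{1/d}.
\]
\end{theorem}
\begin{proof}
See Section \ref{pf:bounded}.
\end{proof}

The order of this bound is attained by the family studied in \citet{BGT22}. We record a non-asymptotic version.

\begin{proposition}[Optimality]
\label{prop:sharp}
Let $\epsilon\in(0,1]$, $F=\delta_1$ and $G=\epsilon\delta_0+(1-\epsilon)\delta_1$. Then $W_1(F,G)=W^{(1)}(F,G)=\epsilon$ and $\|\mu_F-\mu_G\|\ge\epsilon^{1/d}/(4d)$.
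\end{proposition}
\begin{proof}
See Section \ref{pf:sharp}.
\end{proof}

Since the constants are uniform in the distribution, the bounds remain informative as the time constant tends to zero. Below, $F^{-1}$ is the quantile function.

\begin{corollary}[Near-critical bounds]
\label{cor:critical}
Let $F$ be a distribution on $[0,1]$.
\begin{enumerate}[label=(\alph*)]
\item We have
\[
\rho_F\le\kappa\Bigl(\int_0^{p_c}F^{-1}(u)\,\mathrm du\Bigr)^{1/d}\le\kappa\,\bigl(p_c-F(\{0\})\bigr)_+^{1/d}.
\]
\item Suppose $\rho_F>0$, and let $y>0$. With probability at least $1-2\exp(-y)$, every path $\gamma$ starting at $0$ has at most $(\kappa/\rho_F)^d\,(t(\gamma)+y)$ edges.
\end{enumerate}
\end{corollary}
\begin{proof}
See Section \ref{pf:critical}.
\end{proof}
By (b) and \ref{f:limit}, geodesics from $0$ to $n\mathbf e_1$ have at most $(\kappa^d\rho_F^{1-d}+o(1))n$ edges, with probability tending to one.

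\section{Continuity bounds for general distributions}
\label{sec:general}
\subsection{Heavy edges and truncation}
Fix $b>0$. An edge is \emph{heavy} if $t_e>b$, and \emph{light} otherwise. The \emph{base} of the edge $\{v,v+\mathbf e_i\}$ is $v$. Declare two edges adjacent if their bases are at $\ell^\infty$-distance at most one, and call an edge set \emph{linked} if it is connected for this adjacency. A \emph{cluster} is a maximal linked set of heavy edges. Let $V(A)$ be the set of bases of the edges of $A$. A vertex $v$ is \emph{enclosed} if there is a cluster $A$ such that every infinite path from $v$ meets $V(A)$.

\begin{lemma}[Detours]
\label{lem:detour}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A given edge belongs to at most $(dK)^{2(m-1)}$ linked sets of size $m$.
\item Suppose that edges are heavy independently, each with probability at most $\alpha$. Then all clusters are finite almost surely, and a given vertex is enclosed with probability at most $1/8$. The cluster containing a given edge, taken to be empty if the edge is light, has expected size at most $1$.
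\item Suppose that all clusters are finite and that neither $x$ nor $y$ is enclosed. For every path $\gamma$ from $x$ to $y$ and every finite family $\mathcal B$ of clusters,
\[
T(x,y)\le t\Bigl(\gamma\setminus\bigcup_{A\in\mathcal B}A\Bigr)+Kb\sum_{A\in\mathcal B}|A|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Section \ref{pf:detour}.
\end{proof}

Near the threshold, we need to compare a time constant with its truncated version multiplicatively.

\begin{lemma}[Truncation]
\label{lem:trunc}
Let $F$ be a distribution on $[0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item If $0<a\le b$ and $F((b,\infty))\le\alpha F([a,\infty))$, then $\rho_F\le5K(b/a)\,\rho_{F\wedge a}$.
\item If $F((1,\infty))\le\alpha$ and $\rho=\rho_{F\wedge1}$, then $\rho_F\le C\rho\log(3/\rho)$, where the right side is zero for $\rho=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section \ref{pf:trunc}.
\end{proof}

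\subsection{Bounds without moment assumptions}
\begin{theorem}
\label{thm:general}
Let $F\ne G$ be distributions on $[0,\infty)$, let $b>0$, and put $\epsilon=W^{(b)}(F,G)/b$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $a\in(0,b]$ and that $H((b,\infty))\le\alpha H([a,\infty))$ for both $H=F$ and $H=G$. Then
\[
\|\mu_F-\mu_G\|\le10K^2\kappa\,\frac{b^2}{a}\,\epsilon^{1/d}.
\]
\item Suppose that $F((b,\infty))\le\alpha$ and $G((b,\infty))\le\alpha$. Then
\[
\|\mu_F-\mu_G\|\le C\,b\,\epsilon^{1/d}\log(3/\epsilon).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{pf:general}.
\end{proof}

\begin{corollary}[Quantitative Cox--Kesten theorem]
\label{cor:local}
The map $F\mapsto\mu_F$ is continuous under weak convergence on the set of all distributions on $[0,\infty)$. Every $F_0\ne\delta_0$ has a weak neighbourhood $U$ and a constant $L<\infty$ such that
\[
\|\mu_F-\mu_G\|\le L\,W^{(1)}(F,G)^{1/d}\qquad\text{for all }F,G\in U.
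\]
\end{corollary}
\begin{proof}
See Section \ref{pf:cors}.
\end{proof}
By Proposition \ref{prop:sharp}, this statement fails at $F_0=\delta_1$ for every larger exponent.

\begin{corollary}[Finite mean]
\label{cor:mean}
If $F\ne G$ have means at most $m$, then
\[
\|\mu_F-\mu_G\|\le C\,m^{1-1/d}\,W_1(F,G)^{1/d}\log\frac{4m}{W_1(F,G)} .
\]
\end{corollary}
\begin{proof}
See Section \ref{pf:cors}.
\end{proof}

\section{Application: Estimation of the time constant}
\label{sec:estimation}
Suppose that $F$ is known only through $n$ independent samples, with empirical distribution $F_n$. A natural estimate of $\mu_F$ is $\mu_{F_n}$, the time constant of a lattice whose weights are drawn independently from the sample. \citet{PB22} showed, in the setting of risk measures, that a functional which is H\"older in $W_1$ passes the concentration of $W_1(F_n,F)$ on to its plug-in estimate. Theorem \ref{thm:bounded} shows that the time constant is such a functional.

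\begin{corollary}
\label{cor:estimation}
For every distribution $F$ on $[0,b]$, every $n\ge1$ and every $\eta>0$,
\[
\PP\bigl(\|\mu_{F_n}-\mu_F\|>\eta\bigr)\le2\exp\Bigl(-2n\Bigl(\frac{\eta}{\kappa b}\Bigr)^{2d}\Bigr).
\]
\end{corollary}
\begin{proof}
See Section \ref{pf:estimation}.
\end{proof}
The resulting confidence band covers all directions and requires no knowledge of how close $F$ is to criticality. We do not claim that its dependence on $n$ is optimal.

\section{Proofs}
\label{sec:proofs}
\subsection{Proofs of the results in Section \ref{sec:paths}}

\subsubsection{Proof of Lemma \ref{lem:laplace}}
\label{pf:laplace}
\begin{proof}
As a box containing $0$ and $x$ increases to $\Z^d$, the passage time restricted to the box decreases to $T(0,x)$, and it is bounded by $|x|_1$. We may therefore work in a fixed finite box. For a nonempty vertex set $S$, put
\[
T_S=\min_{v\in S}T(v,x),\qquad h(S)=\E T_S,\qquad u(S)=\E\exp(-T_S).
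\]
The function $u$ takes values in $(0,1]$ and is nondecreasing in $S$. By cutting a path at its last visit to $S$, we see that $T_S$ does not depend on the edges with both endpoints in $S$.

\emph{Step 1: exploration.} Fix $S$ and an ordering of the edges. Call a vertex active if it is joined to $S$ by a path, possibly trivial, of revealed edges with total weight at most $2$. As long as some unrevealed edge has an active endpoint, reveal the weight of the first such edge. Let $N$ be the number of steps, and freeze the process after time $N$. Let $\F_j$ be the information after $j$ steps, and let $S_j$ consist of $S$ and the endpoints of the edges revealed by then.

Given $\F_j$, the unrevealed weights keep their original product distribution, and $T_{S_j}$ depends only on them. Hence
\begin{equation}
\E[T_{S_j}\mid\F_j]=h(S_j),\qquad\E[\exp(-T_{S_j})\mid\F_j]=u(S_j).
\label{eq:fresh}
\end{equation}
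Every vertex of $S_N$ is within time $3$ of $S$. So $T_S\le3+T_{S_N}$, and
\begin{equation}
h(S)\le3+\E h(S_N).
\label{eq:cost}
\end{equation}
We also claim that
\begin{equation}
T_S\ge2+T_{S_N}\qquad\text{if }x\notin S_N.
\label{eq:gain}
\end{equation}
Induction along an optimal path shows that every vertex within time $2$ of $S$ is active at time $N$, so all edges at such a vertex have been revealed. Let $v$ be the last vertex of $S_N$ on an optimal path from $S$ to $x$. The next edge leaves $S_N$, so it is unrevealed, and the time from $S$ to $v$ exceeds $2$. The rest of the path has weight at least $T_{S_N}$. This proves \eqref{eq:gain}.

\emph{Step 2: doubling.} Write $u=u(S)$ and let
\[
B=\bigl\{u(S_N)\ge\min\{1,2u\}\bigr\}.
\]
We show that $\PP(B)\ge1/8$. Consider the martingale $M_j=\E[\exp(-T_S)\mid\F_j]$, which starts at $u$. Changing one weight changes $T_S$ by at most $1$, so $M_{j+1}\le\eu M_j$. Since $T_S\ge T_{S_j}$, equation \eqref{eq:fresh} gives $M_j\le u(S_j)\le u(S_N)$.

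Let $J$ be the first $j\le N$ with $M_j\ge2u$, or $J=N$ if there is none. Then $M_J\le2\eu u$. On the complement of $B$ we have $u(S_N)<2u$, so $J=N$, and $u(S_N)<1$, so $x\notin S_N$. There \eqref{eq:fresh} and \eqref{eq:gain} give $M_J\le\eu^{-2}u(S_N)\le2\eu^{-2}u$. By optional stopping,
\[
u=\E M_J\le2\eu u\,\PP(B)+2\eu^{-2}u .
\]
Thus $\PP(B)\ge(1-2\eu^{-2})/(2\eu)>1/8$.

\emph{Step 3: recursion.} For integers $k\ge0$, let $H_k=\max\{h(S):u(S)\ge2^{-k}\}$. These numbers are finite and nondecreasing, and $H_0=0$. Let $k\ge1$ and $u(S)\ge2^{-k}$. Then $u(S_N)\ge2^{-k}$ always, and $u(S_N)\ge2^{-(k-1)}$ on $B$. By \eqref{eq:cost},
\[
H_k\le3+\tfrac18H_{k-1}+\tfrac78H_k .
\]
Hence $H_k\le24k$. Taking $S=\{0\}$ and $k=\lceil\log_2(1/u(S))\rceil$ gives
\[
\E T(0,x)\le24\bigl(1+\log_2(1/u(\{0\}))\bigr),
\]
which is the assertion.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:bk}}
\label{pf:bk}
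\begin{proof}
By monotone convergence, we may restrict the paths in the definition of $D$ to a finite box. Let $t^1,\dots,t^k$ be independent copies of the environment $t$. For an edge set $Q$, define $D_Q$ in the same way as $D$, except that $\pi_i$ pays $t^i_e$ in place of $t_e$ for $e\in Q$.

Let $f\notin Q$, and condition on all variables attached to edges other than $f$. At most one path of an admissible tuple uses $f$. Hence there are $a_0,\dots,a_k\in[0,\infty]$, fixed by the conditioning, such that
\[
D_Q=a_0\wedge\min_{1\le i\le k}(a_i+t_f),\qquad D_{Q\cup\{f\}}=a_0\wedge\min_{1\le i\le k}(a_i+t^i_f).
\]
If $i$ minimizes $a_i$ over $1\le i\le k$, then $D_{Q\cup\{f\}}\le a_0\wedge(a_i+t_f^i)$, and the right side has the conditional distribution of $D_Q$. So $\E\exp(-\beta D_Q)$ is nondecreasing in $Q$. We have $D_\emptyset=D$. When $Q$ contains all edges of the box, $D_Q$ is at least the sum over $i$ of the passage times from $x_i$ to $y_i$ in $t^i$, and these are independent.
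\end{proof}

\subsubsection{Proof of Proposition \ref{prop:reward}}
\label{pf:reward}
\begin{proof}
Put $\tau(x)=\E\exp(-\beta T(0,x))$. By \ref{f:limit} and \eqref{eq:norms}, $\E T(0,x)\ge\rho_F|x|_1/d$. Since $\beta\le1$ and $(\log2)/24>1/35$, Jensen's inequality and Lemma \ref{lem:laplace} give
\[
\tau(x)\le\bigl(\E\exp(-T(0,x))\bigr)^\beta\le2\exp(-\theta|x|_1),\qquad
\theta=\frac{\beta\rho_F}{35d}=24\,\epsilon^{1/d}.
\]
As $\rho_F\le1$, we have $\theta\le1$, and $\sum_{j\in\Z}\exp(-\theta|j|)\le1+2/\theta\le3/\theta$. Therefore
\begin{equation}
\chi:=\sum_{x\in\Z^d}\tau(x)\le2\Bigl(\frac3\theta\Bigr)^d=\frac{2}{8^d\epsilon}.
\label{eq:chi}
\end{equation}

Let $Z$ be the supremum of $\exp(-\beta t(\gamma))\prod_{A\in\mathcal A}(1+w(A))$ over the countably many pairs $(\gamma,\mathcal A)$ in the statement. The trivial path shows that $Z\ge1$, and it remains to bound $\E Z$.

For distinct oriented edges $e_i=(x_i,y_i)$, $1\le i\le k$, put $y_0=0$. Let $D(e_1,\dots,e_k)$ be the infimum of $\sum_it(\pi_i)$ over pairwise edge-disjoint paths $\pi_i$ from $y_{i-1}$ to $x_i$ that use none of $e_1,\dots,e_k$.

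Expand the product over $\mathcal A$ as a sum over subfamilies. For each set of a subfamily, take the first edge of $\gamma$ that lies in it, oriented as $\gamma$ traverses it. List these edges as $e_1,\dots,e_k$ in their order along $\gamma$, and the corresponding sets as $A_1,\dots,A_k$. The pieces of $\gamma$ before and between these edges show that $t(\gamma)\ge D(e_1,\dots,e_k)$. Different subfamilies give different lists, so
\begin{equation}
Z\le1+\sum_{k\ge1}\ \sum_{e_1,\dots,e_k}\ \sum_{\substack{A_1\ni e_1,\dots,A_k\ni e_k\\ \text{pairwise disjoint}}}
\exp\bigl(-\beta D(e_1,\dots,e_k)\bigr)\prod_{i=1}^kw(A_i).
\label{eq:expansion}
\end{equation}

Fix one term, and write $D=D(e_1,\dots,e_k)$. Let $D^*$ be the value of $D$ after the weights on $A_1\cup\dots\cup A_k$ are replaced by independent copies. Then $D^*$ has the distribution of $D$, and $D^*,w(A_1),\dots,w(A_k)$ are independent. If $\prod_iw(A_i)>0$, condition (i) shows that each replaced edge other than $e_1,\dots,e_k$ had the maximal weight $1$. Since $D$ does not use $e_1,\dots,e_k$, we have $D\ge D^*$ on this event. By Lemma \ref{lem:bk}, the expectation of the term is at most
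\[
\prod_{i=1}^k\tau(x_i-y_{i-1})\,\E w(A_i).
\]

Now drop the disjointness constraints and sum over $(A_i,e_i)$ for $i=k,k-1,\dots,1$ in turn. There are $2d$ choices of $y_i$ for each $x_i$. By (ii) and \eqref{eq:chi}, each summation contributes a factor of at most
\[
4\epsilon\cdot2d\cdot\chi\le\frac{16d}{8^d}\le\frac12 .
\]
Hence \eqref{eq:expansion} gives $\E Z\le\sum_{k\ge0}2^{-k}=2$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:bounded}}

\subsubsection{Proof of Theorem \ref{thm:bounded}}
\label{pf:bounded}
\begin{proof}
By scaling, take $b=1$. Put $\epsilon=W_1(F,G)$, which we may assume positive. By symmetry it suffices to prove $\mu_F(x)-\mu_G(x)\le\kappa\epsilon^{1/d}|x|_1$ for $x\in\Z^d$. If $\rho_F<\kappa\epsilon^{1/d}$, this follows from \eqref{eq:norms}. Assume then that $\beta=\kappa\epsilon^{1/d}/\rho_F\le1$.

Let $(t_e,t'_e)$ be i.i.d.\ optimal couplings of $F$ and $G$, and put $s_e=|t_e-t'_e|$. Define $w(\{e\})=\exp(s_e)-1\le2s_e$, and $w(A)=0$ for $|A|\ge2$. Proposition \ref{prop:reward} gives $s(\gamma)\le\beta t(\gamma)+\log Z$ for every path $\gamma$ from $0$. Therefore
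\[
t'(\gamma)\ge(1-\beta)\,t(\gamma)-\log Z .
\]
Writing $T'$ for the passage time in $t'$, we obtain $T'(0,nx)\ge(1-\beta)T(0,nx)-\log Z$. Since $Z$ is almost surely finite, dividing by $n$ and using \ref{f:limit} gives $\mu_G(x)\ge(1-\beta)\mu_F(x)$. Thus
\[
\mu_F(x)-\mu_G(x)\le\beta\rho_F|x|_1=\kappa\epsilon^{1/d}|x|_1.\qedhere
\]
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:sharp}}
\label{pf:sharp}
\begin{proof}
There is only one coupling, and it gives both distances. Let $z=(1,\dots,1)$ and $\ell=\lceil\epsilon^{-1/d}\rceil\le2\epsilon^{-1/d}$. Under $G$, with probability $1-(1-\epsilon)^{\ell^d}\ge1/2$, some edge $\{v,v+\mathbf e_1\}$ with $v\in\{0,\dots,\ell-1\}^d$ has weight zero. Such an edge lies on a path of $d\ell$ edges from $0$ to $\ell z$. So $\E T(0,\ell z)\le d\ell-1/2$, and \ref{f:limit} gives
\[
\mu_G(z)\le d-\frac1{2\ell}\le d-\frac{\epsilon^{1/d}}4 .
\]
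Finally, $\mu_F(z)=|z|_1=d$.
\end{proof}

\subsubsection{Proof of Corollary \ref{cor:critical}}
\label{pf:critical}
\begin{proof}
For (a), let $U$ be uniform on $(0,1)$, and let $G$ be the distribution of $F^{-1}(U)\mathbf 1\{U>p_c\}$. Then $\mu_G=0$ by \ref{f:zero}, and $W_1(F,G)\le\int_0^{p_c}F^{-1}(u)\,\mathrm du$. Theorem \ref{thm:bounded} gives the first inequality. The second holds because $F^{-1}\le1$ and $F^{-1}$ vanishes on $(0,F(\{0\})]$.

For (b), apply Proposition \ref{prop:reward} with $\epsilon=(\rho_F/\kappa)^d$, $w(\{e\})=\exp(\epsilon)-1$, and $w(A)=0$ for $|A|\ge2$. Then $\beta=1$ and $\epsilon|\gamma|\le t(\gamma)+\log Z$. By Markov's inequality, $\PP(\log Z>y)\le2\exp(-y)$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:general}}
We use the following observation several times. If $X_n$ and $Y_n$ converge in probability to constants $c_1$ and $c_2$, and $\PP(X_n\le Y_n)\ge1/2$ for all $n$, then $c_1\le c_2$.

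\subsubsection{Proof of Lemma \ref{lem:detour}}
\label{pf:detour}
\begin{proof}
(a) Each edge is adjacent to fewer than $dK$ others. A linked set of size $m$ containing $e$ is the range of a walk of $2(m-1)$ steps from $e$ in the adjacency graph, obtained by traversing a spanning tree.

(b) By (a), the probability that a given edge lies in a linked set of $m$ heavy edges is at most
\[
q_m=(dK)^{2(m-1)}\alpha^m=\alpha\,24^{-(m-1)}.
\]
An infinite cluster containing the edge would contain such a set for every $m$, so all clusters are finite almost surely. The expected cluster size is at most $\sum_mmq_m\le2\alpha\le1$.

Suppose that a cluster $A$ of size $m$ encloses $v$. Then $V(A)$ meets both rays from $v$ parallel to $\mathbf e_1$, and it has $\ell^\infty$-diameter less than $m$. So $A$ contains one of the $dm$ edges with base $v+j\mathbf e_1$, $0\le j<m$. The probability that $v$ is enclosed is thus at most $\sum_mdmq_m\le2d\alpha\le1/8$.

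(c) Start with $\gamma$ and treat the clusters of $\mathcal B$ one at a time, keeping a nearest-neighbour walk from $x$ to $y$. Suppose that the current walk visits $V(A)$. Let $v$ be the vertex just before its first visit, and $v'$ the vertex just after its last visit. Since $x$ and $y$ are not enclosed, these vertices exist and belong to $\partial V(A)$. By \ref{f:boundary}, the part of the walk between them can be replaced by a path inside $\partial V(A)$. This path has at most $|\partial V(A)|\le K|A|$ edges.

All the new edges are light. Indeed, a heavy edge with base in $\partial V(A)$ would be adjacent to an edge of $A$, so it would belong to $A$ and have its base in $V(A)$. The new walk avoids $V(A)$ and hence uses no edge of $A$. Later replacements add only light edges, so they do not reintroduce edges of $A$. The weight of the final walk is at most the claimed bound, and erasing its loops gives a path of no greater weight.
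\end{proof}

\subsubsection{Proof of Lemma \ref{lem:trunc}}
\label{pf:trunc}
\begin{proof}
(a) We may assume $F([a,\infty))>0$, since otherwise $F\wedge a=F$. Put $\bar t_e=t_e\wedge a$, with passage time $\bar T$. Let $\gamma$ be the first path from $0$ to $n\mathbf e_1$, in a fixed enumeration, with $\bar t(\gamma)\le\bar T(0,n\mathbf e_1)+1$. The set $Q=\{e\in\gamma:\bar t_e=a\}$ contains all heavy edges of $\gamma$, and $|Q|\le\bar t(\gamma)/a$.

Condition on $\bar t$, which fixes $\gamma$ and $Q$. Edges are then heavy independently, each with probability at most $F((b,\infty))/F([a,\infty))\le\alpha$. By Lemma \ref{lem:detour}(b) and Markov's inequality, with conditional probability at least $1/2$ neither endpoint of $\gamma$ is enclosed and the clusters containing an edge of $\gamma$ have total size at most $4|Q|$. On this event, Lemma \ref{lem:detour}(c), applied to all these clusters, gives
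\[
T(0,n\mathbf e_1)\le\bar t(\gamma)+b|Q|+4Kb|Q|\le5K\frac ba\bigl(\bar T(0,n\mathbf e_1)+1\bigr).
\]
Divide by $n$ and use \ref{f:limit}.

(b) Suppose first that $\rho=0$. If $F\ne\delta_0$, choose $a\in(0,1]$ with $F([a,\infty))>0$, and then $b$ large enough for (a) to apply. As $\rho_{F\wedge a}\le\rho$, this gives $\rho_F=0$. The case $F=\delta_0$ is trivial.

Now let $\rho>0$, and define heavy edges with $b=1$. Put $\bar t_e=t_e\wedge1$, $\epsilon=(\rho/\kappa)^d$ and $m_0=\lceil\log_8(1/\epsilon)\rceil$. Let $w(A)=\exp(|A|)$ if $A$ is a linked set of more than $m_0$ heavy edges, and $w(A)=0$ otherwise. By Lemma \ref{lem:detour}(a),
\[
\sum_{A\ni e}\E w(A)\le\sum_{m>m_0}(\eu/24)^m\le8^{-m_0}\le\epsilon .
\]
So Proposition \ref{prop:reward} applies to the weights $\bar t_e$, with $r_e=t_e$ and $\beta=1$.

Let $\gamma$ be any path from $0$, and consider the clusters containing an edge of $\gamma$. By the proposition, those of size greater than $m_0$ have total size at most $\bar t(\gamma)+\log Z$. The others have total size at most $m_0\bar t(\gamma)$, since $\gamma$ has at most $\bar t(\gamma)$ heavy edges. With probability at least $3/4$, neither $0$ nor $n\mathbf e_1$ is enclosed. On that event, Lemma \ref{lem:detour}(c) and an infimum over $\gamma$ give
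\[
T(0,n\mathbf e_1)\le\bigl(1+K(m_0+1)\bigr)\bar T(0,n\mathbf e_1)+K\log Z .
\]
Hence $\rho_F\le(1+K(m_0+1))\rho\le C\rho\log(3/\rho)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:general}}
\label{pf:general}
\begin{proof}
By scaling, take $b=1$, so that $\epsilon\in(0,1]$. By symmetry it suffices to bound $\mu_F(x)-\mu_G(x)$ from above for $x\in\Z^d$. In both parts $F((1,\infty))\le\alpha$. Put $\rho=\rho_{F\wedge1}$. If $\rho=0$, then $\mu_F=0$ by Lemma \ref{lem:trunc}(b), and there is nothing to prove. Otherwise put $\beta=\kappa\epsilon^{1/d}/\rho$. We first show that
\begin{equation}
\mu_F(x)-\mu_G(x)\le\min\{1,2K\beta\}\,\rho_F|x|_1 .
\label{eq:main}
\end{equation}
This is clear if $2K\beta\ge1$, so assume $2K\beta<1$.

\emph{Step 1: the cost of changing environments.} Let $(t_e,t'_e)$ be i.i.d.\ couplings of $F$ and $G$ such that $s_e=|t_e-t'_e|\wedge1$ has mean $\epsilon$. Put $\bar t_e=t_e\wedge1$. Heavy edges and clusters refer to $t$. For a cluster $A$ and a path $\gamma$, define
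\[
\sigma(A)=\min\Bigl\{\sum_{e\in A}|t_e-t'_e|,\ K|A|\Bigr\},\qquad
R(\gamma)=\sum_{\substack{e\in\gamma\\ e\text{ light}}}s_e+\sum_{\substack{\text{clusters }A\\ A\cap\gamma\ne\emptyset}}\sigma(A).
\]
We have
\begin{equation}
s(A)\le\sigma(A)\le K|A|\,\bigl(s(A)\wedge1\bigr).
\label{eq:sigma}
\end{equation}
For the second inequality, note that if $s(A)<1$, then no term $|t_e-t'_e|$ with $e\in A$ is truncated, and $\sigma(A)=s(A)$. Since $\bar t_e\le t'_e+s_e$ for every edge, the first inequality gives
\begin{equation}
\bar t(\gamma)\le t'(\gamma)+R(\gamma).
\label{eq:bar}
\end{equation}

Suppose that $\gamma$ joins $0$ to $nx$ and that neither vertex is enclosed. Apply Lemma \ref{lem:detour}(c) to those clusters meeting $\gamma$ for which $\sigma(A)=K|A|$. On any other cluster meeting $\gamma$ we have $t(A\cap\gamma)\le t'(A\cap\gamma)+\sigma(A)$, and on a light edge we have $t_e\le t'_e+s_e$. Hence
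\begin{equation}
T(0,nx)\le t'(\gamma)+R(\gamma).
\label{eq:repair}
\end{equation}

\emph{Step 2: bounding the cost.} Put
\[
w(A)=\exp\bigl(|A|\,(s(A)\wedge1)\bigr)-1
\]
if $A$ is a single edge or a finite linked set of heavy edges, and $w(A)=0$ otherwise. By convexity, $w(A)\le\exp(|A|)\,s(A)$. For a linked set $A$ of size $m\ge1$, independence therefore gives
\[
\E w(A)\le\eu^m\sum_{e\in A}\E\bigl[s_e\,\mathbf 1\{\text{all edges of }A\setminus\{e\}\text{ are heavy}\}\bigr]\le m\,\eu^m\alpha^{m-1}\epsilon .
\]
By Lemma \ref{lem:detour}(a),
\[
\sum_{A\ni e}\E w(A)\le\eu\,\epsilon\sum_{m\ge1}m\,(\eu/24)^{m-1}\le\eu\,(8/7)^2\epsilon\le4\epsilon .
\]
Thus Proposition \ref{prop:reward} applies to the weights $\bar t_e$, with $r_e=(t_e,t'_e)$. For a path $\gamma$ from $0$, let $\mathcal A$ consist of its light edges, as singletons, and the clusters meeting it. By \eqref{eq:sigma} and \eqref{eq:bar},
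\[
R(\gamma)\le K\beta\,\bar t(\gamma)+K\log Z\le K\beta\bigl(t'(\gamma)+R(\gamma)\bigr)+K\log Z .
\]
Since $R(\gamma)$ is finite and $K\beta<1/2$, it follows that $R(\gamma)\le2K\beta\,t'(\gamma)+2K\log Z$.

Insert this bound in \eqref{eq:repair} and take the infimum over $\gamma$. With probability at least $3/4$,
\[
T(0,nx)\le(1+2K\beta)\,T'(0,nx)+2K\log Z,
\]
where $T'$ is the passage time in $t'$. So $\mu_F(x)\le(1+2K\beta)\mu_G(x)$, which implies $\mu_F(x)-\mu_G(x)\le2K\beta\mu_F(x)$. Together with \eqref{eq:norms}, this proves \eqref{eq:main}.

\emph{Step 3: conclusion.} In case (a), Lemma \ref{lem:trunc}(a) gives $\rho_F\le5K\rho/a$. The right side of \eqref{eq:main} is then at most $10K^2\kappa\,a^{-1}\epsilon^{1/d}|x|_1$.

In case (b), Lemma \ref{lem:trunc}(b) bounds the right side of \eqref{eq:main} by
\[
C\min\{\rho,\epsilon^{1/d}\}\log(3/\rho)\,|x|_1\le C\epsilon^{1/d}\log(3/\epsilon)\,|x|_1 .
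\]
The last inequality is immediate if $\rho\ge\epsilon^{1/d}$. If $\rho<\epsilon^{1/d}$, it holds because $y\log(3/y)$ is increasing on $(0,1]$.
\end{proof}

\subsubsection{Proofs of Corollaries \ref{cor:local} and \ref{cor:mean}}
\label{pf:cors}
\begin{proof}[Proof of Corollary \ref{cor:local}]
A weakly convergent sequence is tight, so Theorem \ref{thm:general}(b) applies to its terms and its limit with a common $b$. This gives continuity.

Let $F_0\ne\delta_0$. Choose $a>0$ with $F_0((a,\infty))>0$, and then $b\ge\max\{a,1\}$ such that $F_0$ belongs to
\[
U=\bigl\{H:H([b,\infty))<\alpha H((a,\infty))\bigr\}.
\]
This set is weakly open by the portmanteau theorem. Theorem \ref{thm:general}(a) applies to any two of its elements, and $W^{(b)}\le b\,W^{(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
By Markov's inequality, Theorem \ref{thm:general}(b) applies with $b=m/\alpha$. Write $W=W_1(F,G)$, so that $W^{(b)}(F,G)\le W\le2m\le b$. Since $y^{1/d}\log(3^d/y)$ is increasing on $(0,1]$,
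\[
\|\mu_F-\mu_G\|\le C\,b\,(W/b)^{1/d}\log(3^db/W)\le C\,m^{1-1/d}\,W^{1/d}\log(4m/W).\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:estimation}}
\label{pf:estimation}
\begin{proof}
Let $\Delta_n=\sup_y|F_n([0,y])-F([0,y])|$. Then $W_1(F_n,F)\le b\Delta_n$, so Theorem \ref{thm:bounded} gives $\|\mu_{F_n}-\mu_F\|\le\kappa b\,\Delta_n^{1/d}$. The claim follows from the Dvoretzky--Kiefer--Wolfowitz inequality $\PP(\Delta_n>y)\le2\exp(-2ny^2)$ \citep{Mas90}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}
For bounded weights, the modulus of continuity of the time constant in Wasserstein distance has exact order $\epsilon^{1/d}$. Critical and near-critical distributions, despite their long geodesics, are no worse in this respect than a small density of zero-weight edges in a constant environment. For unbounded weights the same exponent holds locally, away from the point mass at zero, with no moment assumption.

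Two questions remain. We do not know whether the logarithm in Theorem \ref{thm:general}(b) can be removed. We have also not treated weights that may be infinite, for which a second threshold appears when the finite edges are barely supercritical.

\end{document}
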